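\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title{\bf On the maximum algebraic connectivity of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract }
The algebraic connectivity $\alpha(G)$ of a graph $G$ is its second smallest Laplacian eigenvalue. A recently proved conjecture of Kolokolnikov states that $\alpha(G)\le 2$ whenever $G$ has $n\ge4$ vertices and at most $2n-4$ edges. We show that the same bound holds up to $3n-C\sqrt n$ edges, which is best possible apart from the value of the constant $C$. More generally, for fixed $d\ge2$, every graph of average degree at most $d$ and large order satisfies $\alpha(G)\le\max\{\lfloor d/2\rfloor,\,d-2\sqrt{d-1}+o(1)\}$. This is asymptotically sharp for every integer $d$. We also prove that, for fixed $b$ and large $n$, the graph $K_{b,n-b}$ is the unique maximizer of $\alpha$ for its order and size if $b\le7$, and is not a maximizer if $b\ge8$.
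\begin{flushleft}
\textbf{Keywords:} Algebraic connectivity; Laplacian eigenvalue; Alon--Boppana bound; discharging.
\end{flushleft}

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices and $e(G)$ edges. Its Laplacian matrix is $L(G)=D(G)-A(G)$, where $D(G)$ is the degree matrix and $A(G)$ is the adjacency matrix. Following Fiedler \cite{F73}, the second smallest eigenvalue $\alpha(G)$ of $L(G)$ is called the \emph{algebraic connectivity} of $G$. It governs the speed of linear consensus on a network \cite{OM04}, so it is natural to ask how large it can be when the number of edges is limited.

For $d$-regular graphs with $d$ fixed, the Alon--Boppana theorem \cite{A86,N91} gives $\alpha(G)\le d-2\sqrt{d-1}+o(1)$, and random regular graphs attain this bound \cite{F08}. Irregular graphs can do much better. The complete bipartite graph $K_{2,n-2}$ has average degree less than $4$ and algebraic connectivity $2$, whereas $4-2\sqrt3<0.54$. Kolokolnikov \cite{K15} conjectured that $K_{2,n-2}$ is optimal for its order and size. This was proved in 2026 by Chi, Wang and Zheng, and independently by Cioab\u{a}, Jayarajan, Kannan and Roy and by Zhu, Li, Ren and Liu.

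\begin{thm}[\cite{CWZ26,CJKR26,ZLRL26}]\label{thm:old}
Every graph $G$ with $n\ge4$ vertices and at most $2n-4$ edges has $\alpha(G)\le2$.
\end{thm}

Our first result determines how far the range of Theorem \ref{thm:old} extends. For an integer $b\ge1$, let $m_b(n)$ be the least number of edges in an $n$-vertex graph with $\alpha(G)>b$. Theorem \ref{thm:old} says that $m_2(n)\ge 2n-3$.

\begin{thm}\label{thm:threshold}
There is a constant $C$ such that every $n$-vertex graph $G$ with $e(G)\le 3n-C\sqrt n$ has $\alpha(G)\le2$. More precisely,
\[
m_b(n)=(b+1)n-\Theta(\sqrt n)\quad\text{for } b=1,2,3,\qquad\text{and}\qquad m_4(n)=5n-o(n).
\]
\end{thm}

The lower bounds are special cases of the following theorem.

\begin{thm}\label{thm:general}
Let $\lambda\ge1$ and $c\ge1$ be real numbers with $c\le\lfloor\lambda\rfloor+1$ and $2c-2\sqrt{2c-1}<\lambda$. There is a constant $C=C(\lambda,c)$ such that every $n$-vertex graph $G$ with $\alpha(G)>\lambda$ has $e(G)\ge cn-C\sqrt n$.
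\end{thm}

Theorem \ref{thm:general} yields an Alon--Boppana bound in which only the average degree is restricted. Kolokolnikov \cite[Section 4]{K15} asked for the optimal degree distribution among graphs with $bn$ edges, where $b\ge8$ is fixed and $n\to\infty$. Part (ii) below answers this for every integer $b\ge 8$.

\begin{thm}\label{thm:AB}
\begin{itemize}
\item[(i)] Let $d\ge2$ and $\varepsilon>0$ be real. If $n$ is large enough, then every $n$-vertex graph $G$ with $e(G)\le dn/2$ satisfies
\[
\alpha(G)\le\max\bigl\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}+\varepsilon\bigr\}.
\]
\item[(ii)] Let $d\ge15$ be an integer. If $G_n$ has $n$ vertices and at most $dn/2$ edges, and $\alpha(G_n)\to d-2\sqrt{d-1}$ as $n\to\infty$, then all but $o(n)$ vertices of $G_n$ have degree $d$.
\end{itemize}
\end{thm}

The first term in (i) is attained by $K_{b,n-b}$ with $b=\lfloor d/2\rfloor$. For integers $d\ge3$ and $dn$ even, the second term is attained asymptotically by random regular graphs. Hence (i) is asymptotically sharp for every integer $d\ge2$. For every real $d\in[2,11]$ it shows that the maximum is exactly $\lfloor d/2\rfloor$ when $n$ is large. Earlier bounds of this type for irregular graphs concern other quantities, such as the spectral radius of the universal cover \cite{H05} or the ratio of the extreme nonzero Laplacian eigenvalues \cite{ST17,MTWZ26}.

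Kolokolnikov also considered the graphs $K_{b,n-b}$ in general, and observed that random regular graphs overtake them when $b\ge8$. It is shown in \cite{CJKR26} that $K_{3,n-3}$ fails to be optimal for some $n$, and the description of the equality cases for $b=2$ is left open in \cite{ZLRL26}. For large $n$ we settle every $b$.

\begin{thm}\label{thm:bip}
Fix an integer $b\ge1$ and let $n$ be large enough.
\begin{itemize}
\item[(i)] If $b\le7$, then every $n$-vertex graph $G$ with $e(G)\le(b+\frac19)n$ has $\alpha(G)\le b$, with equality if and only if $K_{b,n-b}$ is a spanning subgraph of $G$. In particular, $K_{b,n-b}$ is the unique maximizer of $\alpha$ among graphs with $n$ vertices and $b(n-b)$ edges.
\item[(ii)] If $b\ge8$, then some graph with $n$ vertices and $b(n-b)$ edges has $\alpha(G)>b$.
\end{itemize}
\end{thm}

Part (ii) is Kolokolnikov's observation. We include a proof that accounts for the exact number of edges.

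\begin{remark}
Our constants are effective but large, so for small $n$ these results do not replace Theorem \ref{thm:old}. We do not determine the coefficient of $\sqrt n$ in Theorem \ref{thm:threshold}. Nor do we claim that Theorem \ref{thm:AB}(i) is sharp when $d$ is not an integer and the second term is the larger one.
\end{remark}

Several ideas in the proof come from earlier work. The equations \eqref{eq:sys} below are the standard recursion for Green functions on a universal covering tree \cite{Ao88,ABS20}, which was related to the edge of the spectrum in \cite{GK19}. Test vectors built from non-backtracking walks are familiar from \cite{H05}. Claim \ref{cl:reverse} extends the good-pair argument of \cite{CWZ26} and a two-set inequality used in \cite{CJKR26}. The latter paper also eliminates the vertices of degree three by a Schur complement, and counts the pairs that such vertices must link. The new steps are a discharging rule driven by the Green functions, and a counting argument that confines all exceptions to $O(\sqrt n)$ vertices.

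\section{Preliminaries}

\subsection{Notation and terminology}

We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of $v$. For $S\subseteq V(G)$, put $N_S(v)=N_G(v)\cap S$ and $d_S(v)=|N_S(v)|$, and let $e_G^*(S)$ be the number of edges with at least one end in $S$. The all-one vector is $\one$, the unit vector at $v$ is $\ee_v$, and $\|\cdot\|$ is the Euclidean norm.

Let $G$ have $n$ vertices and let $b\ge1$ be an integer. A set $P\subseteq V(G)$ is a \emph{$b$-forest} if $G[P]$ is a forest of rooted trees such that
\begin{itemize}
\item each tree has at most $\sqrt n$ vertices;
\item each root has exactly $b+1$ neighbors outside $P$, and every other vertex of $P$ has exactly $b$.
\end{itemize}
The empty set is a $b$-forest. A tree of $G[P]$ with $k$ vertices meets $(k-1)+(bk+1)$ edges of $G$, so
\begin{equation}\label{eq:forest}
e(G)=(b+1)|P|+e(G-P).
\end{equation}

Let $H$ be a graph, $W\subseteq V(H)$ and $\mu>0$. A \emph{$\mu$-system} on $W$ in $H$ consists of numbers $a_v>0$ for $v\in W$, and numbers $g_{uv}>0$ for the ordered pairs of adjacent vertices of $W$, such that
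\begin{equation}\label{eq:sys}
\mu+a_v=\sum_{u\in N_H(v)}(1-g_{uv})\quad(v\in W),\qquad
\frac1{g_{vu}}=a_v+g_{uv}\quad(uv\in E(H[W])).
\end{equation}
Here we set $g_{uv}=0$ when $u\notin W$. For an edge $uv$ of $H[W]$ we always write $x=g_{vu}$ for the value entering $u$, and $y=g_{uv}$ for the value entering $v$. Then
\begin{equation}\label{eq:xy}
a_u=\frac1y-x=\frac{1-xy}{y},\qquad a_v=\frac1x-y=\frac{1-xy}{x},\qquad xy<1.
\end{equation}

\subsection{Some results on algebraic connectivity and $\mu$-systems}

We use two standard facts. Adding an edge does not decrease $\alpha$, and adding a new vertex adjacent to all others increases $\alpha$ by exactly $1$. We also need the following known properties of random regular graphs.

\begin{lem}[Friedman \cite{F08}, Bollob\'as \cite{B80}]\label{lem:random}
Fix integers $d,\ell\ge3$ and a real $\rho>2\sqrt{d-1}$. Let $n\to\infty$ with $dn$ even. With probability tending to $1$, a uniformly random $d$-regular graph on $n$ vertices has all adjacency eigenvalues but the largest in $[-\rho,\rho]$, and has at most $\log n$ cycles of length at most $\ell$.
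\end{lem}

For $\mu,x,y>0$ with $xy<1$, define
\[
F_\mu(x,y)=\frac{1-x}{\mu+1/y-x}+\frac{1-y}{\mu+1/x-y}.
\]

\begin{lem}\label{lem:F}
Put $t=\sqrt{xy}$ and $q=1-t^2$.
\begin{itemize}
\item[(i)] For fixed $t$, the value $F_\mu(x,y)$ is a monotone function of $x+y$. Moreover,
\[
F_\mu(x,y)\le\theta F_\mu(t,t)+\frac{1-\theta}{\mu},\qquad\text{where }\ \theta=\frac{(\mu t+q)^2}{(\mu t+q)^2+\mu q(x+y-2t)}\in(0,1].
\]
\item[(ii)] If $c\ge1$ and $\mu\ge2c-2\sqrt{2c-1}$, then $F_\mu(t,t)\le1/c$. Equality requires $t=1/\sqrt{2c-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Bringing the two fractions to a common denominator gives
\[
F_\mu(x,y)=\frac{(q-\mu t^2)(x+y)+2t^2(\mu-q)}{\mu q(x+y)+\mu^2t^2+q^2}.
\]
This is a ratio of affine functions of $x+y$ with positive denominator, so it is monotone. At $x+y=2t$ the denominator is $(\mu t+q)^2$. As $x+y$ increases from $2t$, the numerator grows at rate at most $q$ and the denominator grows at rate $\mu q$. This proves (i).

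The inequality $F_\mu(t,t)\le1/c$ is equivalent to $\mu+1/t+(2c-1)t\ge2c$. So (ii) follows from the AM--GM inequality.
\end{proof}

The main theorems rest on the next two lemmas. The first produces a $\mu$-system on almost all vertices outside a $b$-forest, and the second turns such a system into an edge count.

\begin{lem}\label{lem:structure}
Let $b\ge1$ be an integer, $\lambda\ge b$ and $0<\eta<1$. There is a constant $C=C(b,\lambda,\eta)$ with the following property. Let $G$ have $n\ge4$ vertices and $\alpha(G)\ge\lambda$, let $P$ be a $b$-forest of $G$, and put $H=G-P$.
\begin{itemize}
\item[(i)] There is a set $X\subseteq V(H)$ with $|X|\le C\sqrt n$ such that every $W\subseteq V(H)\setminus X$ carries a $(\lambda-\eta)$-system in $H$.
\item[(ii)] If $\alpha(G)>b$ and $P$ has maximum size, then at most $C\sqrt n$ vertices $v$ of $H$ have $d_H(v)\le b+1$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:count}
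Let $b\ge1$ be an integer, $\varepsilon_b=\frac1{50(b+1)^2}$, $c\ge1$ and $\mu\ge\max\{b-\varepsilon_b,\ 2c-2\sqrt{2c-1}\}$. Suppose that $W$ carries a $\mu$-system in $H$ and that one of the following holds:
\begin{itemize}
\item[(A)] $c\le b+1$, and $d_H(v)\ge b+2$ for all $v\in W$;
\item[(B)] $c\le b+\frac18$, and $d_H(v)\ge b+1$ for all $v\in W$.
\end{itemize}
Then $e_H^*(W)\ge c|W|$.
\end{lem}

\section{Proofs of Theorems \ref{thm:threshold}--\ref{thm:bip}}

Throughout this section we assume Lemmas \ref{lem:structure} and \ref{lem:count}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $n\ge4$. Put $b=\lfloor\lambda\rfloor$ and choose $0<\eta\le\varepsilon_b$ with $\lambda-\eta\ge2c-2\sqrt{2c-1}$. Let $P$ be a $b$-forest of maximum size and let $H=G-P$. Obtain $W$ from $V(H)$ by removing the set $X$ of Lemma \ref{lem:structure}(i) and all vertices with $d_H(v)\le b+1$. By Lemma \ref{lem:structure}, we have $|P|+|W|=n-O(\sqrt n)$, and $W$ carries a $(\lambda-\eta)$-system in $H$. Now \eqref{eq:forest} and Lemma \ref{lem:count}(A) give
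\[
e(G)\ge(b+1)|P|+e_H^*(W)\ge c(|P|+|W|)=cn-O(\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $b=1,2,3$ we have $2(b+1)-2\sqrt{2b+1}<b$, so Theorem \ref{thm:general} applies with $\lambda=b$ and $c=b+1$. For $b=4$ it applies with $\lambda=4$ and every $c\in[1,5)$. This gives the lower bounds.

For the upper bounds we show that $m_b(n)\le(b+1)n-2\sqrt n+O(n^{1/4})$ for every fixed $b$. By adding $b-1$ dominating vertices, it suffices to treat $b=1$.

Let $n$ be large and $k=\lceil n^{1/4}\rceil$. Let $s$ be the largest integer with $s^2+4ks+4\le n$, and put $m=n-s^2-4ks-2$. Then $s=\sqrt n-O(n^{1/4})$ and $s\le k^2$, and hence
\[
2\le m\le2s+4k+2<4k^2-1.
\]
Take branch vertices $v_1,\dots,v_s,p,p'$ and join them by internally disjoint paths of length two, as follows. Use $2$ paths for each pair $v_iv_j$, use $2k$ paths for each pair $v_ip$ and each pair $v_ip'$, and use $m$ paths for $pp'$. The resulting graph $G$ has $n$ vertices and $2(n-s-2)$ edges.

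The block of $L(G)-I$ on the middle vertices of the paths is an identity matrix. Its Schur complement is $-I-M$, where $M$ records the number of paths between each two branch vertices. With $z=(1,\dots,1,k,k)^\T$,
\[
-I-M=\left[I_s\oplus\begin{pmatrix}2k^2-1&2k^2-m\\2k^2-m&2k^2-1\end{pmatrix}\right]-2zz^\T.
\]
The matrix in brackets is positive definite because $1<m<4k^2-1$. Therefore $L(G)-I$ has at most one nonpositive eigenvalue, that is, $\alpha(G)>1$.
\end{proof}

\begin{remark}
For $b=2$, designs give a better coefficient for infinitely many $n$. For $s\equiv3\pmod 6$, take a resolvable Steiner triple system on $s$ points \cite{RW71}. Turn the triples of one parallel class into triangles, and for each other triple add a new vertex adjacent to its three points. This graph has $n=s(s+3)/6$ vertices and $3n-2s=3n-2\sqrt{6n}+O(1)$ edges. The Schur complement of $L-2I$ on the points is $I-\one\one^\T$, so $\alpha>2$.
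\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
(i) Let $\lambda$ be the stated maximum. Then $\lambda\ge1$, $d/2<\lfloor\lambda\rfloor+1$ and $d-2\sqrt{d-1}<\lambda$. So Theorem \ref{thm:general} applies with some $c>d/2$, and $\alpha(G)>\lambda$ forces $e(G)>dn/2$ for large $n$.

(ii) Put $c=d/2$, $\mu_0=d-2\sqrt{d-1}$ and $t_0=1/\sqrt{d-1}$. Since $d\ge15$, we have $\mu_0>c$. Apply Lemma \ref{lem:structure}(i) with $b=1$, $P=\varnothing$ and $\lambda=\mu_0-\eta$, letting $\eta$ tend to $0$ slowly enough with $n$. We obtain a set $W$ of $n-o(n)$ vertices of $G_n$ carrying a $\mu$-system, where $\mu=\mu_0-o(1)$.

Give each edge the weight $\sum(1-g_{vu})/(\mu+a_u)$, where the sum is over its ends $u\in W$, and $v$ denotes the other end. By \eqref{eq:sys}, the total weight is $|W|$. An edge inside $W$ has weight $F_\mu(x,y)$, and every other edge has weight at most $1/\mu$. We have $F_\mu(t,t)=F_{\mu_0}(t,t)+o(1)$ uniformly in $t\in(0,1)$, so by Lemma \ref{lem:F} every weight is at most $1/c+o(1)$. As there are at most $cn$ edges, all but $o(n)$ of them have weight $1/c-o(1)$. Call these edges typical.

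Since $1/\mu_0<1/c$, a typical edge lies inside $W$, and in Lemma \ref{lem:F}(i) it has $\theta=1-o(1)$ and $F_{\mu_0}(t,t)=1/c-o(1)$. The function $F_{\mu_0}(t,t)$ tends to $0$ at both ends of $(0,1)$, so Lemma \ref{lem:F}(ii) gives $t=t_0+o(1)$. Then $\theta=1-o(1)$ gives $x+y-2t=o(1)$. Thus both $x$ and $y$ equal $t_0+o(1)$, uniformly over the typical edges.

All but $o(n)$ vertices $u$ lie in $W$ and meet only typical edges. For such $u$, \eqref{eq:sys} and \eqref{eq:xy} give
\[
d_{G_n}(u)\,(1-t_0+o(1))=\mu_0+1/t_0-t_0+o(1)=d(1-t_0)+o(1).
\]
Hence $d_{G_n}(u)=d$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
(i) If $G$ contains $K_{b,n-b}$, then $\alpha(G)\ge\alpha(K_{b,n-b})=b$. Conversely, suppose that $\alpha(G)\ge b$. For $b\le7$, the number $c=b+\frac18$ satisfies $2c-2\sqrt{2c-1}<b$. If all degrees were at least $b+1$, then Lemma \ref{lem:structure}(i) with $P=\varnothing$, $\lambda=b$ and small $\eta$, followed by Lemma \ref{lem:count}(B), would give $e(G)\ge(b+\frac18)n-O(\sqrt n)$. This is false for large $n$.

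So some vertex $v$ has degree at most $b$. Let $U=N_G(v)$ and $Y=V(G)\setminus(U\cup\{v\})$. Let $f$ equal $1$ at $v$, $-1/|Y|$ on $Y$, and $0$ on $U$. Then $f\perp\one$. If $e(U,Y)$ denotes the number of edges between $U$ and $Y$, then
\[
\alpha(G)\|f\|^2\le f^\T L(G)f=|U|+\frac{e(U,Y)}{|Y|^2}\le|U|\Bigl(1+\frac1{|Y|}\Bigr)\le b\|f\|^2.
\]
Equality must hold throughout. Hence $\alpha(G)=b=|U|$, and every vertex of $U$ is adjacent to every vertex outside $U$.

(ii) Let $d=2b$. Since $b\ge8$, we can fix $\rho$ with $2\sqrt{d-1}<\rho<b$. Let $\ell$ be a large constant. By Lemma \ref{lem:random}, for large $n$ there is a $d$-regular graph $G_0$ on $n$ vertices with the following two properties. Its adjacency matrix $A$ has norm at most $\rho$ on $\one^\perp$. It has $b^2$ edges, pairwise at distance more than $\ell$, whose $\ell$-neighborhoods induce trees.

Delete these edges to obtain a graph $G$ with $b(n-b)$ edges. Let $N$ be the matrix with a column $\ee_u-\ee_v$ for each deleted edge $uv$. Then $L(G)-bI=(bI-A)-NN^\T$, and $bI-A$ is positive definite on $\one^\perp$. It therefore suffices to show that all eigenvalues of
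\[
N^\T(bI-A)^{-1}N=\sum_{j\ge0}b^{-j-1}N^\T A^jN
\]
are less than $1$. The terms with $j\le\ell$ are scalar matrices, and have the same values as for an edge of the infinite $d$-regular tree. The remaining terms sum to $O((\rho/b)^\ell)$, both in $G_0$ and in the tree.

On the tree, the entry of $(bI-A)^{-1}$ for two vertices at distance $i$ is $g^{i+1}/(1-g^2)$, where $g\in(0,1)$ is the smaller root of $(d-1)g^2-bg+1=0$. So our matrix is within $O((\rho/b)^\ell)$ of $\frac{2g}{1+g}I$. Since $\frac{2g}{1+g}<1$, taking $\ell$ large completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:structure}}

Put $K=V(H)$. For $z\in P$, let $P_z$ consist of $z$ and its descendants in its rooted tree. For $f\in\mathbb R^K$ and $\nu\in[b,\lambda]$, define
\[
\psi_f(z)=\sum_{u\in P_z}\ \sum_{v\in N_K(u)}f_v,\qquad
\Theta(f)=\sum_{z\in P}\psi_f(z)^2-\sum_{v\in K}d_P(v)f_v^2,
\]
\[
Q_\nu(f)=\nu\|f\|^2-f^\T L(H)f+\Theta(f).
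\]
We write $Q_\nu(f,f')$ for the associated symmetric bilinear form. Note that $Q_b$ has an integer matrix. Implied constants in this section depend only on $b$, $\lambda$ and $\eta$.

\begin{claim}\label{cl:reverse}
Let $f,f'\in\mathbb R^K$ be nonzero and nonnegative, with $Q_\nu(f)\ge0$ and $Q_\nu(f')\ge0$. Then $Q_\nu(f,f')\ge\sqrt{Q_\nu(f)Q_\nu(f')}$. The inequality is strict if $\nu<\alpha(G)$ and $f,f'$ are not proportional.
\end{claim}

\begin{proof}
Extend any $h\in\mathbb R^K$ to $\hat h\in\mathbb R^{V(G)}$ by setting $\hat h_u=\sum_{z:\,u\in P_z}\psi_h(z)$ for $u\in P$. We compute $\hat h^\T L(G)\hat h$ edge by edge. The edges of $H$ contribute $h^\T L(H)h$. The edges of $G[P]$ contribute the sum of $\psi_h(z)^2$ over the non-roots $z$. At a root $z$ we have $\hat h_z=\psi_h(z)$, so the edges between $P$ and $K$ contribute
\[
\sum_{v\in K}d_P(v)h_v^2-2\sum_{z\in P}\psi_h(z)^2+b\sum_{u\in P}\hat h_u^2+\sum_{z\text{ a root}}\psi_h(z)^2 .
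\]
Adding these gives $\hat h^\T L(G)\hat h=h^\T L(H)h-\Theta(h)+b\sum_{u\in P}\hat h_u^2$. Since $\nu\ge b$, it follows that
\[
Q_\nu(h)\le\nu\|\hat h\|^2-\hat h^\T L(G)\hat h .
\]
Both $\hat f$ and $\hat f'$ have positive coordinate sums. So there is $t>0$ such that $h=f-tf'$ satisfies $\hat h\perp\one$. Then $Q_\nu(h)\le(\nu-\alpha(G))\|\hat h\|^2\le0$, and hence
\[
2t\,Q_\nu(f,f')\ge Q_\nu(f)+t^2Q_\nu(f')\ge2t\sqrt{Q_\nu(f)Q_\nu(f')}.
\]
The first inequality is strict if $\nu<\alpha(G)$ and $h\ne0$.
\end{proof}

Let $\chi_f(z)=\psi_f(z)$ if $z$ is not a root, and let $\chi_f(z)=\psi_f(z)-\sum_{v\in N_K(z)}f_v$ if $z$ is a root. Thus $\chi_f$ involves only the edges between $K$ and the non-roots.

\begin{claim}\label{cl:chi}
If $f$ is nonnegative, then $\sum_{z\in P}\chi_f(z)^2\le2\Theta(f)$. In particular, $\Theta(f)\ge0$.
\end{claim}

\begin{proof}
Consider one tree of $G[P]$, with root $z_0$. With $z$ running over its non-roots, put
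\[
S_0=\chi_f(z_0)^2,\qquad S_1=\sum_z\chi_f(z)^2,\qquad S_2=\sum_z\sum_{v\in N_K(z)}f_v^2 .
\]
Since $f$ is nonnegative, we have $S_2\le S_0$, $S_2\le S_1$ and $\psi_f(z_0)^2\ge S_0+\sum_{v\in N_K(z_0)}f_v^2$. So this tree contributes at least $S_0+S_1-S_2\ge(S_0+S_1)/2$ to $\Theta(f)$.
\end{proof}

\begin{claim}\label{cl:few}
Let $R\ge1$, and let $f_1,\dots,f_k\in\mathbb R^K$ have entries in $[0,R]$. Suppose that each vertex lies in the support of at most $R$ of them, that $\Theta(f_i)\le R$ and $Q_\nu(f_i)\ge0$ for all $i$, and that $Q_\nu(f_i,f_j)\ge1$ for $i\ne j$. Then $k=O(R^2\sqrt n)$.
\end{claim}

\begin{proof}
Let $f=\sum_if_i$. Its entries are at most $R^2$. For a fixed $z\in P$, the number $\chi_{f_i}(z)$ depends only on the values of $f_i$ at the neighbors of the non-roots in the tree of $z$. There are at most $b\sqrt n$ such neighbors in $K$, so $\chi_{f_i}(z)\ne0$ for at most $bR\sqrt n$ indices $i$. The Cauchy--Schwarz inequality and Claim \ref{cl:chi} give
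\[
\sum_{z\in P}\chi_f(z)^2\le bR\sqrt n\sum_{i}\sum_{z\in P}\chi_{f_i}(z)^2\le2bR^2k\sqrt n .
\]
Also $0\le\psi_f(z)\le\chi_f(z)+(b+1)R^2$. Therefore
\[
k(k-1)\le Q_\nu(f)\le\lambda\|f\|^2+\sum_{z\in P}\psi_f(z)^2\le\lambda R^4n+4bR^2k\sqrt n+2(b+1)^2R^4n,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}(ii)]
If $d_H(v)\le b+1$, then $Q_b(\ee_v)=b-d_H(v)+\Theta(\ee_v)$ is an integer which is at least $-1$. We split these vertices into three classes.

First consider those with $Q_b(\ee_v)=-1$. Then $d_H(v)=b+1$ and $\Theta(\ee_v)=0$, so by Claim \ref{cl:chi} all neighbors of $v$ in $P$ are roots. Add $v$ to $P$ as the common parent of these roots. The result satisfies all the conditions on a $b$-forest, except possibly the bound on the size of the new tree. By the maximality of $P$, the trees whose roots are adjacent to $v$ have more than $\sqrt n-1$ vertices in total. Each root has $b+1$ neighbors in $K$, so this class has at most $(b+1)n/(\sqrt n-1)=O(\sqrt n)$ members.

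Next consider those with $Q_b(\ee_v)=0$. They satisfy $\Theta(\ee_v)\le1$. For two of them, $v$ and $w$, Claim \ref{cl:reverse} gives $Q_b(\ee_v,\ee_w)>0$, and so $Q_b(\ee_v,\ee_w)\ge1$ by integrality. Claim \ref{cl:few} with $R=1$ shows that there are $O(\sqrt n)$ of them.

Finally, if $Q_b(\ee_v)\ge1$, put $f_v=\ee_v/\sqrt{Q_b(\ee_v)}$. Then $Q_b(f_v)=1$, and $\Theta(f_v)\le2$ because $\Theta(\ee_v)\le Q_b(\ee_v)+1$. Claims \ref{cl:reverse} and \ref{cl:few}, with $R=2$, show that this class also has $O(\sqrt n)$ members.
\end{proof}

We turn to part (i). Put $\gamma=\eta/3$, and choose integers $r,\Delta\ge2$ with
\begin{equation}\label{eq:rD}
\frac{\lambda+4}{r}+\frac{4\lambda+8}{\sqrt\Delta}\le\gamma .
\end{equation}
For $v\in K$, let $B(v)$ be the set of endpoints of those walks in $H$ that start at $v$, have length less than $r$, and in which every vertex after the first has degree at most $\Delta$ in $H$. Reversing the walks shows that each vertex lies in $B(v)$ for at most $1+\Delta+\dots+\Delta^{r-1}\le\Delta^r$ choices of $v$.

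Let $X$ be the set of $v\in K$ for which some nonnegative vector $f$ supported in $B(v)$ satisfies
\begin{equation}\label{eq:bad}
f^\T L(H)f<(\lambda-\gamma)\|f\|^2 .
\end{equation}

\begin{claim}\label{cl:X}
$|X|=O(\sqrt n)$.
\end{claim}

\begin{proof}
For each $v\in X$ choose such a vector $f_v$. Then $Q_\lambda(f_v)>\gamma\|f_v\|^2+\Theta(f_v)$. Rescale $f_v$ so that $Q_\lambda(f_v)=1$. Then $\|f_v\|^2\le1/\gamma$ and $\Theta(f_v)\le1$. By Claim \ref{cl:reverse}, $Q_\lambda(f_v,f_w)\ge1$ for all $v,w\in X$. Now apply Claim \ref{cl:few} with $R=\max\{\Delta^r,1/\gamma\}$.
\end{proof}

Fix $W\subseteq K\setminus X$. For $v\in W$ and $k\ge0$, let $T(v,k)$ be the rooted tree whose vertices are the non-backtracking walks in $H[W]$ that start at $v$ and have length at most $k$. The children of a walk are its one-step extensions. Let $\pi(s)$ be the last vertex of the walk $s$. For a subgraph $T$ of $T(v,k)$ and a function $h$ on its vertices, put
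\[
q_T(h)=\sum_{s\in V(T)}d_H(\pi(s))h_s^2-2\sum_{ss'\in E(T)}h_sh_{s'} .
\]

\begin{claim}\label{cl:tree}
For $T=T(v,k)$ and every nonnegative $h$, we have $q_T(h)\ge(\lambda-2\gamma)\|h\|^2$.
\end{claim}

\begin{proof}
Suppose that $\|h\|=1$ and $q_T(h)<\lambda-2\gamma$. Write $q_T(h)=E-S$, where $E$ is the first sum in its definition. If $s'$ is a child of $s$, then $2h_sh_{s'}\le\frac12h_s^2+2h_{s'}^2$. Since $s$ has at most $d_H(\pi(s))$ children, summing gives $S\le E/2+2$. It follows that $E<2\lambda+4$ and $S<\lambda+4$.

We delete two sets of edges from $T$. First, classify the edges by the depth of their child end modulo $r$, and delete the class that contributes least to $S$. Its contribution is at most $(\lambda+4)/r$. Second, delete every edge whose child end $s'$ has $d_H(\pi(s'))>\Delta$. Since $2h_sh_{s'}\le(h_s^2+\Delta h_{s'}^2)/\sqrt\Delta$, these edges contribute at most $2E/\sqrt\Delta$.

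By \eqref{eq:rD}, the remaining forest has $q$-value less than $\lambda-\gamma$. So one of its components $T'$ satisfies
\[
q_{T'}(h)<(\lambda-\gamma)\sum_{s\in V(T')}h_s^2 .
\]
Let $s_0$ be the vertex of $T'$ closest to the root of $T$, and put $w=\pi(s_0)\in W$. By the choice of the deleted edges, $\pi(V(T'))\subseteq B(w)$.

Define $f_u\ge0$ by $f_u^2=\sum_{s\in V(T'),\,\pi(s)=u}h_s^2$. The edges of $T'$ lying over a given edge $uu'$ of $H$ form a matching. By the Cauchy--Schwarz inequality, the sum of $h_sh_{s'}$ over them is at most $f_uf_{u'}$. Hence $f^\T L(H)f\le q_{T'}(h)$, and $f$ satisfies \eqref{eq:bad}. Thus $w\in X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}(i)]
By Claim \ref{cl:X}, it remains to construct a $\mu$-system on $W$ with $\mu=\lambda-3\gamma$. Start with $g^{(0)}_{uv}=0$. For $v\in W$ and $w\in N_W(v)$, define recursively
\[
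a_v^{(k)}=d_H(v)-\mu-\sum_{u\in N_W(v)}g^{(k)}_{uv},\qquad
g^{(k+1)}_{vw}=\frac1{a_v^{(k)}+g^{(k)}_{wv}} .
\]
We show by induction on $k$ that $a_v^{(k)}\ge\gamma$. This also ensures that $g^{(k+1)}$ is defined and has values in $(0,1/\gamma]$.

Suppose that $g^{(0)},\dots,g^{(k)}$ are defined and nonnegative. Define $h$ on $T=T(v,k)$ as follows. At the root, $h=1$. At a walk of length $i\ge1$ whose last step goes from $w$ to $u$, the value of $h$ is $g_{uw}^{(k-i+1)}$ times its value at the parent. By the recursion, the quantity
\[
(d_H(\pi(s))-\mu)h_s-\sum_{s'\in N_T(s)}h_{s'}
\]
vanishes at every non-root $s$, and equals $a_v^{(k)}$ at the root. Multiplying by $h_s$ and summing over $s$, we obtain from Claim \ref{cl:tree}
\[
a_v^{(k)}=q_T(h)-\mu\|h\|^2\ge\gamma\|h\|^2\ge\gamma .
\]

Since $1/g^{(k+1)}_{vw}=d_H(v)-\mu-\sum_{u\in N_W(v)\setminus\{w\}}g^{(k)}_{uv}$, another induction shows that each sequence $g^{(k)}_{vw}$ is nondecreasing in $k$. These sequences are bounded, so they converge. The limits are positive and satisfy \eqref{eq:sys} with $a_v\ge\gamma$.
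\end{proof}

\section{Proof of Lemma \ref{lem:count}}

We divide each edge meeting $W$ between its ends in $W$, allowing negative shares, so that every vertex of $W$ receives at least $c$ in total.

Write $\varepsilon=\varepsilon_b\le\frac1{200}$ and $\kappa=2+\varepsilon$. Put $\tau=1+\varepsilon$ in case (A), and $\tau=\frac14$ in case (B). In both cases $c\le\mu+\tau$. Define
\[
h(a,x)=\frac{c(1-x)}{\mu+a}\quad(a\ge\tau),\qquad
\ell(a,x)=\begin{cases}1-\dfrac{x}{\kappa-a}&\text{in case (A)},\\[2mm] 1-\dfrac{3x}4&\text{in case (B)}\end{cases}\quad(0<a\le\tau).
\]
Call $u\in W$ \emph{heavy} if $a_u>\tau$, and \emph{light} otherwise. The \emph{demand} of $u$ on an edge $uv$ of $H$ is $h(a_u,g_{vu})$ if $u$ is heavy, and $\ell(a_u,g_{vu})$ if $u$ is light. Every demand is at most $1$.

\begin{claim}\label{cl:total}
The demands of each vertex $u\in W$ sum to at least $c$.
\end{claim}

\begin{proof}
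For a heavy vertex the sum is exactly $c$, by \eqref{eq:sys}. Let $u$ be light. By \eqref{eq:sys},
\begin{equation}\label{eq:in}
a_u+\sum_{v\in N_H(u)}g_{vu}=d_H(u)-\mu\le d_H(u)-b+\varepsilon .
\end{equation}
In case (A) this gives $\sum_vg_{vu}\le(d_H(u)-b-2)+(\kappa-a_u)$. As $\kappa-a_u\ge1$, the demands sum to at least $d_H(u)-(d_H(u)-b-2)-1=b+1$. In case (B) they sum to at least $\frac14d_H(u)+\frac34\mu\ge b+\frac14-\varepsilon\ge c$.
\end{proof}

In the next three claims, $x$ and $y$ are arbitrary positive numbers with $xy<1$, and we put $a=1/y-x$ and $a'=1/x-y$, as in \eqref{eq:xy}.

\begin{claim}\label{cl:lh}
If $a\le\tau\le a'$, then $\ell(a,x)+h(a',y)\le1$.
\end{claim}

\begin{proof}
If $y\ge1$, then $h(a',y)\le0$ and we are done. Otherwise put $s=1/y=a+x>1$ and $w=c/(\mu+a')\le1$. Then $h(a',y)=w(1-1/s)$.

In case (B) we have $x>\frac34$, so $h(a',y)\le1-1/s\le s/4\le(x+\frac14)/4\le\frac34x$, as required.

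In case (A) we must show that $w(s-1)(\kappa-s+x)\le xs$. Since $w(s-1)x\le(s-1)x$, it suffices to prove
\begin{equation}\label{eq:sigma}
\sigma(1+\varepsilon-\sigma)\le x/w,\qquad\text{where }\sigma=s-1>0 .
\end{equation}
We have $xy=y/(a'+y)<\frac12$, because $y<1<a'$. So $x/w\ge xa'/c=(1-xy)/c\ge\frac1{2(b+1)}$. This proves \eqref{eq:sigma} when $\sigma\le\frac1{4(b+1)}$. For larger $\sigma$ we have $\varepsilon\le\sigma/2$ and $\varepsilon\le\sigma^2/2$, so
\[
\sigma(1+\varepsilon-\sigma)\le\sigma-\sigma^2/2\le\sigma-\varepsilon=s-\tau\le x\le x/w.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:hh}
If $a,a'\ge\tau$, then $h(a,x)+h(a',y)\le1$.
\end{claim}

\begin{proof}
The sum equals $cF_\mu(x,y)$. By symmetry assume $x\le y$, which is equivalent to $a\le a'$. Keep $xy$ fixed and vary $x$. The conditions $\tau\le a\le a'$ define a closed interval of values of $x$, on which $x+y$ is monotone. By Lemma \ref{lem:F}(i), it suffices to check the two endpoints.

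At one endpoint $x=y$, and Lemma \ref{lem:F}(ii) applies. At the other $a=\tau$. There $x<1$, so $h(\tau,x)\le1-x\le\ell(\tau,x)$, and Claim \ref{cl:lh} applies.
\end{proof}

\begin{claim}\label{cl:ll}
If $a,a'\le\tau$, then $\ell(a,x)+\ell(a',y)\le1$, except possibly when we are in case (A) and $x,y\ge0.9$.
\end{claim}

\begin{proof}
In case (B), the number $t=\sqrt{xy}$ satisfies $1/t-t=\sqrt{aa'}\le\frac14$. So $t>\frac23$, and the sum is $2-\frac34(x+y)\le2-\frac32t<1$.

In case (A), put $x'=\kappa-1/y$ and $y'=\kappa-1/x$. Then
\begin{equation}\label{eq:prime}
\ell(a,x)=\frac{x'}{x'+x},\qquad\ell(a',y)=\frac{y'}{y'+y},
\end{equation}
and both denominators are at least $1$. Each fraction is less than $1$, so we may assume $x',y'>0$. The required inequality is then equivalent to $x'y'\le xy$.

By symmetry assume $x\le y$, so that $x<0.9$. Then $x+1/x\ge2+\frac1{90}\ge2+2\varepsilon$, which gives $y'\le x-\varepsilon$. Similarly, $y+1/y\ge2$ gives $x'\le y+\varepsilon$. Thus $x'y'\le(y+\varepsilon)(x-\varepsilon)\le xy$.
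\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
In case (A), call an edge of $H[W]$ \emph{balanced} if $x,y\ge0.9$. In case (B) no edge is called balanced. We divide the edges as follows.
\begin{itemize}
\item An edge with exactly one end in $W$ goes entirely to that end.
\item A balanced edge is split equally.
\item For any other edge $uv$ of $H[W]$, name the ends so that $g_{vu}\le g_{uv}$. Then $v$ receives exactly its demand, and $u$ receives the rest.
\end{itemize}
By Claims \ref{cl:lh}--\ref{cl:ll}, each vertex of $W$ receives at least its demand on every edge that is not balanced. So by Claim \ref{cl:total}, a vertex with no balanced edge receives at least $c$.

It remains to show that, in case (A), a vertex $u$ with a balanced edge receives at least $b+1$. Put $a=a_u$. By \eqref{eq:xy}, $a\le1/0.9-0.9<\frac14$, so $u$ is light and $\kappa-a>\frac74$. Write $d_H(u)=b+1+j$ with $j\ge1$. Define the \emph{loss} of $u$ on an edge to be $1$ minus its share of that edge. We must show that the total loss is at most $j$.

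On every edge $uv$ the loss is at most $\frac47g_{vu}$. For an edge that is not balanced this follows from the demand, and for a balanced edge it holds because $\frac12<\frac47\cdot0.9$. By \eqref{eq:in}, the total loss is at most $\frac47(j+1+\varepsilon)$. This is at most $j$ when $j\ge2$.

Now let $j=1$. Then \eqref{eq:in} reads
\begin{equation}\label{eq:last}
a+\sum_{v\in N_H(u)}g_{vu}\le\kappa\le2.005 .
\end{equation}
In particular, $u$ has at most two balanced edges. Edges leaving $W$ cause no loss. Let $uv$ be an edge of $H[W]$ that is not balanced, with $x=g_{vu}$ and $y=g_{uv}$. Since $u$ has a balanced edge, \eqref{eq:last} gives $1/y=a+x\le1.105<1/0.9$. Hence $x<0.9<y$, and the loss on $uv$ is exactly the demand of $v$.

Suppose that this loss is positive. If $v$ were heavy, then $y<1$. This would give $x>1-a>\frac34$ and $a_v=ay/x<1$, a contradiction. So $v$ is light. By \eqref{eq:prime}, the loss is $y'/(y'+y)$, where $y'=\kappa-1/x>0$. In particular, $x>1/\kappa>0.498$. Call such an edge \emph{costly}.

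If $u$ has two balanced edges, then by \eqref{eq:last} it has no costly edge, and the total loss is at most $1$. If $u$ has one balanced edge, then by \eqref{eq:last} it has at most two costly edges.
\begin{itemize}
\item If there is exactly one, it has $y'<\kappa-1/0.9<0.9<y$, so its loss is less than $\frac12$.
\item If there are two, each has $a+x<1.105-0.498<\frac58$. Then $1/x>y>1.6$ and $y'<0.405<y/3$, so each loss is less than $\frac14$.
\end{itemize}
Adding the loss $\frac12$ on the balanced edge, the total loss is again at most $1$.

Thus every vertex of $W$ receives at least $c$, and $e_H^*(W)\ge c|W|$.
\end{proof}

\section*{Declaration for the use of AI}
This paper, including its proofs, was written by an AI system. None of the proofs relies on computer calculation.

\end{document}
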